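\documentclass[11pt,reqno]{amsart}
\usepackage{amsthm,amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem*{lemmaAone}{Lemma A1}
\newtheorem*{lemmaAtwo}{Lemma A2}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\loc}{{\rm loc}}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

\title[Form-bounded drift: sharp solvability and non-uniqueness]{SDEs with form-bounded drift: the sharp range of solvability and the failure of uniqueness in law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a Feller family of weak solutions to It\^o and Stratonovich equations in $\R^d$, $d\geq3$, with discontinuous dispersion matrix and singular drift, for every form-bound $\delta<4(\frac{d-1}{d-2})^2$. This range is optimal in each dimension; the range known before was $\delta<4$. For $\delta\leq4$ we prove uniqueness in law in a class defined by a condition on trajectories. Unconditional uniqueness in law is false: if $d\geq4$, it can fail at every initial point, with additive noise and arbitrarily small $\delta$.
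\end{abstract}

\maketitle

\textbf{1.~}Let $d\geq3$. We ask how strong the singularities of the coefficients can be if the It\^o equation
\begin{equation}
\label{I}\tag{$I$}
X(t)=x-\int_0^tb(X(s))ds+\sqrt2\int_0^t\sigma(X(s))dW(s)
\end{equation}
or the Stratonovich equation
\begin{equation}
\label{S}\tag{$S$}
X(t)=x-\int_0^tb(X(s))ds+\sqrt2\int_0^t\sigma(X(s))\circ dW(s)
\end{equation}
is to have a weak solution for every $x\in\R^d$, and whether that solution is unique. The maps $b:\R^d\to\R^d$ and $\sigma:\R^d\to\R^{d\times d}$ are Borel. As usual, a weak solution must satisfy $\int_0^t|b(X(s))|ds<\infty$ a.s. We identify it with its law on $\Omega:=C([0,\infty[,\R^d)$, which carries the canonical filtration $\mathcal G_t$.

Write $\langle f\rangle:=\int_{\R^d}f\,dx$. A function or a vector field $\mathsf f\in L^2_\loc$ is called \emph{form-bounded} if
$$
[\mathsf f]:=\sup\{\|\mathsf f\varphi\|_2:\ \varphi\in C_c^\infty,\ \|\nabla\varphi\|_2^2+\|\varphi\|_2^2\leq1\}<\infty .
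$$
Sobolev's inequality gives $[\mathsf f]\leq C\|\mathsf f\|_d$. More generally, put
$$
\|\mathsf f\|_{M_q}:=\sup_{x\in\R^d,\,R>0}\Big(R^{q-d}\int_{B_R(x)}|\mathsf f|^q\Big)^{1/q}.
$$
Then the Fefferman--Phong inequality \cite{F} states that
\begin{equation}
\label{FP}
\|\mathsf f\varphi\|_2\leq C_{d,q}\|\mathsf f\|_{M_q}\|\nabla\varphi\|_2,\qquad 2<q\leq d.
\end{equation}
Our hypotheses for \eqref{I} are the following.

\smallskip

1) The matrix $a:=\sigma\sigma^\intercal$ satisfies $\nu I\leq a\leq\nu^{-1}I$ for some $\nu>0$, and its distributional divergence $\nabla a$, $(\nabla a)^k:=\sum_i\nabla_ia_{ik}$, is form-bounded.

\smallskip

2) The vector field $\hat b:=\nabla a+b$ belongs to $\mathbf F_\delta(a)$. This means that, for some $c_\delta\geq0$,
$$
\langle(\hat b\cdot a^{-1}\hat b)\varphi^2\rangle\leq\delta\langle\nabla\varphi\cdot a\nabla\varphi\rangle+c_\delta\langle\varphi^2\rangle,\qquad\varphi\in C_c^\infty .
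$$

We write $\mathbf F_\delta:=\mathbf F_\delta(I)$. If $a\geq I$, then $\mathbf F_\delta\subset\mathbf F_\delta(a)$. The only constant whose size will matter is $\delta$. Set
$$
\delta_*:=4\Big(\frac{d-1}{d-2}\Big)^2,\qquad D:=d-\frac{d-2}{2}\sqrt\delta .
$$
Thus $\delta<\delta_*$ means $D>1$, and $\delta\leq4$ means $D\geq2$.

The basic example is the Hardy drift
\begin{equation}
\label{hardy}
a=I,\qquad b(x)=\sqrt\delta\,\frac{d-2}2\,\frac{x}{|x|^2}\in\mathbf F_\delta,
\end{equation}
for which $D$ is the Bessel dimension of $|X|$. A second example is $b=0$, $a=I+c|x|^{-2}x\otimes x$. Here $\hat b=c(d-1)|x|^{-2}x$, and Hardy's inequality for the radial derivative gives 2) with $\delta=\delta_*c^2(1+c)^{-2}$. So $\delta<\delta_*$ for all $c>-\frac12$.

Kinzebulatov and Sem\"enov \cite{KS1} solved \eqref{I} and \eqref{S} by means of a Feller semigroup when $b$ and all first derivatives of $a$ have small form-bounds, at most of order $d^{-2}$. Their hypotheses imply 1), 2) with $\delta<2$, and they left uniqueness in law open. For $a=I$, weak existence was later proved for $\delta<4$ in \cite{KS2}. The strong Markov property, the Feller property and independence of the approximation in this range were obtained in \cite{Ki2,KS3}. Kinzebulatov and Vafadar \cite{KV}, also with $\delta<4$, treat discontinuous diffusion coefficients and drifts with a divergence-free distributional part; we do not consider such drifts.

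The value $4$ is the limit of the $L^p$ energy method used in these papers, and it is called critical in \cite{KS3}. At $\delta=4$ that method still gives a semigroup in an Orlicz space. The counterexample to existence quoted in \cite{KS1} requires $\delta\geq4(\frac d{d-2})^2$, so a gap remained in every dimension. See \cite[Section 2]{BK} for a recent account.

For small form-bounds or small Morrey norms, uniqueness is known among solutions that satisfy Krylov-type estimates; see \cite{Ki1,Kr2,Kr3} and, for strong solutions, \cite{BK,LZ}. For $b\in L^d$ such an estimate holds for every solution \cite{Kr2}. Non-uniqueness in law is known for supercritical drifts, see e.g.\ L\"u and R\"ockner \cite{LR}.

We prove the following.
\begin{itemize}
\item[--] A Feller family of weak solutions exists for all $\delta<\delta_*$, and existence can fail at $\delta=\delta_*$. For $d=3$ the range $\delta<4$ becomes $\delta<16$.
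\item[--] If $\delta\leq4$, the endpoint included, and $a\in W^{1,2}_\loc$, then the solution is characterized by a property of its trajectories.
\item[--] If $d\geq4$, no smallness of $\delta$ implies uniqueness in law among all weak solutions.
\end{itemize}

\medskip

\textbf{2.~}The solutions will be limits of smooth diffusions. Fix $\nu$, $\delta<\delta_*$, $c_\delta$ and a number $K\geq[\nabla a]$. Let $\mathcal A$ be the set of all pairs of a symmetric matrix field and a drift, with entries in $C_b^\infty$, that satisfy 1), 2) with these constants and with $[\nabla a]\leq K$. Note that $[b]$ is bounded on $\mathcal A$. An \emph{admissible approximation} of $(a,b)$ is a sequence $(a_n,b_n)\in\mathcal A$ that converges to $(a,b)$ a.e.

One such sequence is $a_n=E_na$, $b_n=E_nb$, where $E_n$ is a Friedrichs mollifier. Indeed, $b$ is uniformly locally in $L^2$, so $b_n\in C_b^\infty$. The map $(a,v)\mapsto v\cdot a^{-1}v$ is jointly convex, so $\hat b_n\cdot a_n^{-1}\hat b_n\leq E_n(\hat b\cdot a^{-1}\hat b)$. Averaging 2) over translates of $\varphi$ now gives 2) for $(a_n,b_n)$. In the same way, $[\nabla a_n]\leq[\nabla a]$.

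For a pair in $\mathcal A$, the operator
$$
\Lambda:=-a\cdot\nabla^2+b\cdot\nabla=-\nabla\cdot a\nabla+\hat b\cdot\nabla
$$
is minus the generator of a conservative diffusion. Its semigroup is Feller, that is, a positive strongly continuous contraction semigroup on the space $C_\infty$ of continuous functions vanishing at infinity. We write
$$
R_\mu f(x):=\E_x\int_0^\infty e^{-\mu t}f(X(t))dt .
$$
The objects attached to $(a_n,b_n)$ are denoted by $\Lambda_n$, $\PP^n_x$, $\E_x^n$, $R^n_\mu$.

Throughout, we fix an exponent
$$
1<\gamma<2\wedge D .
$$
Unless stated otherwise, constants depend only on $d,\nu,\delta,c_\delta,K,\gamma$.

\medskip

\textbf{3.~}Here are the results.

\begin{theorem}[It\^o SDE]
\label{t1}
Let $d\geq3$ and assume 1), 2) with $\delta<\delta_*$. Every admissible approximation has a subsequence along which $e^{-t\Lambda_n}$ converges strongly in $C_\infty$, locally uniformly in $t\geq0$, to a Feller semigroup $T^t$. Moreover, the following holds for every $x\in\R^d$.

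{\rm(i)} Along this subsequence $\PP^n_x\to\PP_x$ weakly on $\Omega$. The measures $\PP_x$ form a strong Markov family with semigroup $T^t$.

{\rm(ii)} For every form-bounded $\mathsf f$, in particular for $\mathsf f=b$,
$$
\E_x\int_0^\infty e^{-\mu t}|\mathsf f(X(t))|^\gamma dt\leq C[\mathsf f]^\gamma\mu^{\frac\gamma2-1},\qquad\mu\geq1 .
$$

{\rm(iii)} $\PP_x$ is a weak solution of \eqref{I}. If $g\in C_c^\infty$ or $g$ is a polynomial, then
$$
g(X(t))-g(x)+\int_0^t(-a\cdot\nabla^2g+b\cdot\nabla g)(X(s))ds
$$
is a continuous $\PP_x$-martingale.

{\rm(iv)} The resolvent of $T^t$ maps bounded Borel functions to H\"older continuous functions.
\end{theorem}

Let $\sigma_j$ be the columns of $\sigma$. We understand \eqref{S} in its It\^o form, that is, as \eqref{I} with $b$ replaced by $b-c$, where $c:=\sum_j(\sigma_j\cdot\nabla)\sigma_j$.

\begin{theorem}[Stratonovich SDE]
\label{t2}
Let $d\geq3$ and $\nu I\leq a\leq\nu^{-1}I$. Let the first derivatives of $\sigma$ be form-bounded, with arbitrary bounds. If
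$$
b+\sum_j(\dv\sigma_j)\sigma_j\in\mathbf F_\delta(a),\qquad\delta<\delta_*,
$$
then the conclusions of Theorem \ref{t1} hold for $(a,b-c)$. In particular, \eqref{S} has a weak solution for every $x$.
\end{theorem}

This follows from Theorem \ref{t1}, since $\nabla a=c+\sum_j(\dv\sigma_j)\sigma_j$ by the product rule.

Call a path $X\in\Omega$ \emph{regular} if
\begin{itemize}
\item[(a)] $\int_{t_0}^{t_1}|b(X(t))|^2dt<\infty$ for all $0<t_0<t_1<\infty$, and
\item[(b)] $a(X(t))=A(t)$ for a.e.\ $t$, for some function $A$ continuous on $]0,\infty[$.
\end{itemize}
Condition (b) is automatic if $a$ is continuous. A weak solution is \emph{regular} if almost all of its paths are.

\begin{theorem}[Uniqueness]
\label{t3}
Let $d\geq3$. Assume 1), 2) with $\delta\leq4$, and let $a\in W^{1,2}_\loc$. Then, for every $x\in\R^d$, $\PP_x$ is the unique regular weak solution of \eqref{I}. Consequently, the whole sequence converges in Theorem \ref{t1}, and the limit does not depend on the admissible approximation.
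\end{theorem}

Theorem \ref{t3} applies to all the coefficients considered in \cite{KS1}. It also applies in the setting of Theorem \ref{t2} when $\delta\leq4$. The word ``regular'' cannot be removed from it.

\begin{theorem}[Non-uniqueness]
\label{t4}
Let $\sigma=I$ and let $B$ be the open unit ball.

{\rm(i)} Let $d\geq3$, $1\leq q<d-1$ and $\varepsilon>0$. There is a Borel drift $b$, vanishing outside $B$, with $\|b\|_{M_q}\leq\varepsilon$, for which the equation $dX=-b(X)dt+\sqrt2dW$ has a stationary weak solution that never leaves $\bar B$ and satisfies $\E|b(X(0))|<\infty$.

{\rm(ii)} Let $d\geq4$ and $\delta>0$. There is a compactly supported $b\in\mathbf F_\delta$, with $c_\delta=0$, such that for every $x\in\R^d$ equation \eqref{I} has two weak solutions with different laws. Both satisfy $\E\int_0^t|b(X(s))|ds<\infty$ for all $t$.
\end{theorem}

\begin{remark}
\label{sharp}
Both thresholds are optimal in every dimension $d\geq3$. Take the Hardy drift \eqref{hardy}, with any value of $b(0)$. If $\delta\geq\delta_*$, then \eqref{I} has no weak solution, for any $x$. If $4<\delta<\delta_*$, it has no regular weak solution. These are elementary facts about Bessel processes, and we check them in Appendix \ref{app}.
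\end{remark}

\begin{remark}
Two questions are not settled here. For $4<\delta<\delta_*$ we do not know whether $T^t$ can depend on the subsequence. For $d=3$ we do not know whether Theorem \ref{t4}(ii) holds, because part (i) then gives only $q<2$.
\end{remark}

Theorem \ref{t1} rests on two estimates that are uniform over $\mathcal A$. We write $|u|_\alpha:=\sup_{x\neq y}|u(x)-u(y)|\,|x-y|^{-\alpha}$.

\begin{lemmaAone}
For every pair in $\mathcal A$, every form-bounded $\mathsf f$ and all $\mu\geq1$,
\begin{equation}
\label{E1}\tag{$E_1$}
\|R_\mu|\mathsf f|^\gamma\|_\infty\leq C[\mathsf f]^\gamma\mu^{\frac\gamma2-1}.
\end{equation}
In particular, taking $\mathsf f=|f|^{1/\gamma}$,
\begin{equation}
\label{E2}\tag{$E_2$}
\|R_\mu f\|_\infty\leq C\mu^{\frac\gamma2-1}\|f\|_{d/\gamma}.
\end{equation}
\end{lemmaAone}

\begin{lemmaAtwo}
There are $\alpha\in\,]0,1[$ and $C$ such that $|R_1f|_\alpha\leq C\|f\|_\infty$ for every pair in $\mathcal A$ and every bounded Borel $f$.
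\end{lemmaAtwo}

To pass the value $4$, we estimate the Green function in its forward variable, using powers smaller than one. Such test functions go back to Moser \cite{M}. The closest analytic precedent known to us is the work of Boccardo and Orsina \cite{BO}. They solve the forward Dirichlet problem under the pointwise condition $|b|\leq A|x|^{-1}$, $A<d-1$, which for \eqref{hardy} is exactly $\delta<\delta_*$. Lemma A2 is then obtained by a Doeblin-type coupling, with no De Giorgi iteration.

In the proof of Theorem \ref{t3}, the inequality $\delta\leq4$ plays the role of Novikov's condition. For Girsanov transforms of symmetric diffusions under Hardy-type conditions, see \cite{FK}. We combine this with the localization method of \cite{SV}. The proof of Theorem \ref{t4} borrows from convex integration the idea of cancelling an error by flows in thin tubes \cite{MS}, which was applied to SDEs in \cite{LR}. A drift of small critical size can cancel only a small fraction of the error at each step, but this turns out to be enough.

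\section{Proofs of Lemmas A1 and A2}

In this section $(a,b)\in\mathcal A$. The class $\mathcal A$ is invariant under translations. For $0<r\leq1$ the process $r^{-1}X(r^2t)$ has coefficients $(a(r\,\cdot),rb(r\,\cdot))$. A change of variables shows that this pair is again in $\mathcal A$, and that $[r\mathsf f(r\,\cdot)]\leq[\mathsf f]$. Taking $r=\mu^{-1/2}$ reduces \eqref{E1} to the case $\mu=1$.

Let $h\in C_c^\infty$ be a probability density. Start $X$ with law $h\,dx$, and let $\rho$ be the law of $X(\mathbf e)$, where $\mathbf e$ is an independent exponential time of mean one. Then $\langle\rho f\rangle=\langle hR_1f\rangle$, and so
\begin{equation}
\label{fp}
\rho-\dv(a\nabla\rho+\hat b\rho)=h .
\end{equation}
By elliptic regularity and the strong maximum principle, $\rho$ is a smooth, strictly positive probability density.

For $z\in\R^d$ choose $\eta\in C_c^\infty(B_2(z))$ with $0\leq\eta\leq1$, $|\nabla\eta|\leq2$ and $\eta=1$ on $B_1(z)$.

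\begin{claim}
\label{c1}
If $0\leq p<1$ and $p\sqrt\delta<2$, then
$$
\langle\eta^2\rho^p|\nabla\log\rho|^2\rangle\leq C_p\int_{B_2(z)}\rho^p .
$$
\end{claim}

\begin{proof}
Put $w:=\nabla\log\rho$ and define $U,J,N\geq0$ by
$$
U^2:=\langle\eta^2\rho^p\,w\cdot aw\rangle,\qquad J^2:=\langle\eta^2\rho^p\,\hat b\cdot a^{-1}\hat b\rangle,\qquad N^2:=\int_{B_2(z)}\rho^p .
$$
Multiply \eqref{fp} by $\eta^2\rho^{p-1}$ and integrate by parts. Since $h\geq0$,
$$
(1-p)\langle\eta^2\rho^p(w\cdot aw+\hat b\cdot w)\rangle\leq\langle\eta^2\rho^p\rangle+2\langle\eta\rho^p\,\nabla\eta\cdot(aw+\hat b)\rangle .
$$
By the Cauchy--Schwarz inequality,
$$
(1-p)(U^2-UJ)\leq CN(N+U+J).
$$
Condition 2) with $\varphi=\eta\rho^{p/2}$ gives $J\leq\frac{p\sqrt\delta}2U+CN$. Therefore
$$
(1-p)\Big(1-\frac{p\sqrt\delta}2\Big)U^2\leq CN(N+U),
$$
and $U\leq C_pN$.
\end{proof}

\begin{proof}[Proof of Lemma A1]
Take $p:=\frac{d-2}{d-\gamma}$. Then $p<1$ because $\gamma<2$, and $p\sqrt\delta<2$ because $\gamma<D$. By Claim \ref{c1} and H\"older's inequality, $\varphi:=\eta\rho^{p/2}$ satisfies
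$$
\|\varphi\|_{W^{1,2}}^{2/p}\leq C\Big(\int_{B_2(z)}\rho^p\Big)^{1/p}\leq C\int_{B_2(z)}\rho .
$$
On $B_1(z)$ we have $|\mathsf f|^\gamma\rho=|\mathsf f\varphi|^\gamma\varphi^{\frac2p-\gamma}$. Our choice of $p$ gives
$$
\Big(\frac2p-\gamma\Big)\frac2{2-\gamma}=\frac{2d}{d-2}.
$$
So, by the H\"older and Sobolev inequalities,
$$
\int_{B_1(z)}|\mathsf f|^\gamma\rho\leq\|\mathsf f\varphi\|_2^\gamma\,\|\varphi\|_{\frac{2d}{d-2}}^{\frac2p-\gamma}\leq C[\mathsf f]^\gamma\|\varphi\|_{W^{1,2}}^{2/p}\leq C[\mathsf f]^\gamma\int_{B_2(z)}\rho .
$$
Integrating over $z\in\R^d$ and using $\langle\rho\rangle=1$, we get $\langle hR_1|\mathsf f|^\gamma\rangle\leq C[\mathsf f]^\gamma$.

For each $k$ the function $R_1(|\mathsf f|^\gamma\wedge k)$ is continuous, since the coefficients are smooth. Let $h$ concentrate at a point, and then let $k\to\infty$. This gives \eqref{E1}.
\end{proof}

We record two consequences. Applying \eqref{E1} to $\mathsf f=b$ and using H\"older's inequality gives
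\begin{equation}
\label{Rb}
\|R_\mu|b|\|_\infty\leq C\mu^{-1/2},\qquad\mu\geq1 .
\end{equation}
Since $a$ is bounded, it follows that
\begin{equation}
\label{mom}
\E_x|X(\mathbf e)-x|\leq R_1|b|(x)+(2d/\nu)^{1/2}\leq C .
\end{equation}

\begin{claim}
\label{c2}
There are $C_0\geq1$ and $\varepsilon_0\in\,]0,1[$ with the following property. If $h,h'$ are supported in $B_2(0)$ and $\rho,\rho'$ are the corresponding densities, then
$$
\langle|y|\rho\rangle\leq C_0,\qquad\langle|y|\rho'\rangle\leq C_0,\qquad\langle\rho\wedge\rho'\rangle\geq\varepsilon_0 .
$$
\end{claim}

\begin{proof}
The moment bounds follow from \eqref{mom}. Put $G:=B_{2C_0}(0)$, so that $\int_G\rho\geq\frac12$. Let $c_1:=(4|G|)^{-1}$ and $E:=G\cap\{\rho\geq c_1\}$. By \eqref{E2},
$$
\frac14\leq\int_E\rho\leq C|E|^{\gamma/d},
$$
so $|E|\geq c_2>0$.

The function $v:=(\log(c_1/\rho))_+$ vanishes on $E$. Claim \ref{c1} with $p=0$ gives $\|\nabla v\|_{L^2(G)}\leq C$. Hence $\|v\|_{L^2(G)}\leq C$ by Poincar\'e's inequality. By Chebyshev's inequality there is a constant $c_3>0$ such that $|G\cap\{\rho<c_3\}|\leq|G|/3$. The same holds for $\rho'$. Thus $\langle\rho\wedge\rho'\rangle\geq c_3|G|/3$.
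\end{proof}

\begin{proof}[Proof of Lemma A2]
In the setting of Claim \ref{c2}, there are random variables $Y,Y'$ with densities $\rho,\rho'$ such that $Y=Y'$ with probability at least $\varepsilon_0$. By H\"older's inequality,
$$
\E|Y-Y'|^\alpha\leq(1-\varepsilon_0)^{1-\alpha}(2C_0)^\alpha=:\vartheta .
$$
Fix $\alpha\in\,]0,1[$ so small that $\vartheta<1$. Letting $h,h'$ concentrate at points, we obtain $|R_1u(x)-R_1u(x')|\leq\vartheta|u|_\alpha$ for bounded H\"older $u$ and $|x-x'|=1$. By scaling,
$$
|\mu R_\mu u(x)-\mu R_\mu u(x')|\leq\vartheta|u|_\alpha r^\alpha\quad\text{if } |x-x'|=r\leq1,\ \mu=r^{-2}.
$$

Now take $u=R_1f$. It is bounded and Lipschitz, since the coefficients are in $C_b^\infty$, so $|u|_\alpha<\infty$. The resolvent identity $u=\mu R_\mu u+R_\mu(f-u)$ gives
$$
|u(x)-u(x')|\leq\vartheta|u|_\alpha r^\alpha+4r^2\|f\|_\infty,\qquad r=|x-x'|\leq1 .
$$
For $r>1$ the left side is at most $2\|f\|_\infty$. Hence $|u|_\alpha\leq4(1-\vartheta)^{-1}\|f\|_\infty$.
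\end{proof}

\section{Proof of Theorem \ref{t1}}

\begin{lemma}
\label{tight}
The laws of the diffusions with coefficients in $\mathcal A$ and a fixed initial distribution form a tight family on $\Omega$.
\end{lemma}

\begin{proof}
The martingale parts are tight, because $a\leq\nu^{-1}I$. For $t'<t\leq T$,
$$
\int_{t'}^t|b(X(s))|ds\leq(t-t')^{1-\frac1\gamma}\Big(\int_0^T|b(X(s))|^\gamma ds\Big)^{1/\gamma}.
$$
By \eqref{E1}, the last integral has expectation at most $Ce^T$. Since $\gamma>1$, the drift parts are tight as well.
\end{proof}

\noindent\textbf{The semigroup.} We use Trotter's theorem \cite[Section IX.2.5]{Ka}. It gives strong convergence of the contraction semigroups $e^{-t\Lambda_n}$, locally uniformly in $t$, to a strongly continuous semigroup, provided that for $f$ in a dense subset of $C_\infty$
\begin{itemize}
\item[--] $R_1^nf$ converges in $C_\infty$, and
\item[--] $\mu R_\mu^nf\to f$ as $\mu\to\infty$, uniformly in $n$.
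\end{itemize}

Let $f\in C_c^\infty$. The functions $R^n_1f$ are uniformly bounded, and they are equicontinuous by Lemma A2. By \eqref{mom},
$$
|R_1^nf(x)|\leq C\|f\|_\infty/{\rm dist}(x,{\rm supp}f).
$$
So they are relatively compact in $C_\infty$, and a diagonal argument gives the first condition along a subsequence. The second follows from \eqref{Rb}:
$$
\|\mu R^n_\mu f-f\|_\infty=\|R^n_\mu\Lambda_nf\|_\infty\leq C_f\,\mu^{-1/2}.
$$
We thus obtain a Feller semigroup $T^t$. From now on $n$ runs through the chosen subsequence, and $R_\mu$ is the resolvent of $T^t$.

\smallskip

\noindent\textbf{Proof of (i) and (iv).} By the Markov property and the convergence of the semigroups, for $f_i\in C_\infty$ and $t_1<\dots<t_k$,
$$
\E_x^n\prod_if_i(X(t_i))\to T^{t_1}\big(f_1T^{t_2-t_1}(f_2\cdots)\big)(x).
$$
Together with Lemma \ref{tight}, this shows that $\PP_x^n$ converges weakly to a probability measure $\PP_x$ on $\Omega$, which is Markov with semigroup $T^t$. A Feller process with continuous paths is strong Markov, so (i) holds.

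The bound of Lemma A2 passes to the limit for $f\in C_\infty$. It then bounds the total variation of $R_1(x,\cdot)-R_1(x',\cdot)$, so it holds for all bounded Borel $f$. The resolvent identity extends the conclusion to all $\mu>0$, which proves (iv).

\smallskip

\noindent\textbf{Proof of (ii).} By \eqref{E2}, the measures $R_\mu^n(x,\cdot)$ have densities that are bounded in $L^{d/(d-\gamma)}$. Hence $R_\mu(x,\cdot)$ has such a density, and $R_\mu^nf(x)\to R_\mu f(x)$ for all Borel $f\in L^{d/\gamma}$. Take $f=\mathbf 1_{B_k(0)}(|\mathsf f|^\gamma\wedge k)$, apply \eqref{E1}, and let $k\to\infty$.

\smallskip

\noindent\textbf{Proof of (iii).} Let $g\in C_c^\infty$, $F_n:=\Lambda_ng$ and $F:=-a\cdot\nabla^2g+b\cdot\nabla g$. These functions have a common compact support, $F_n\to F$ a.e., and $[F_n],[F]\leq C_g$.

Let $H$ be $F_n-F_m$ or $F-F_m$. Since $|H|\leq|H|\wedge k+k^{1-\gamma}|H|^\gamma$, Lemma A1 and (ii) give, under both $\PP^n_x$ and $\PP_x$,
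\begin{equation}
\label{H}
\E\int_0^T|H(X(s))|ds\leq C_{g,T}\big(\||H|\wedge k\|_{d/\gamma}+k^{1-\gamma}\big).
\end{equation}
The right side tends to zero if first $n,m\to\infty$ and then $k\to\infty$.

For $t'<t$ and bounded continuous $\mathcal G_{t'}$-measurable $\Psi$,
$$
\E^n_x\Big[\Psi\Big(g(X(t))-g(X(t'))+\int_{t'}^tF_n(X(s))ds\Big)\Big]=0 .
$$
Replace $F_n$ by the bounded continuous function $F_m$, let $n\to\infty$ using (i), and then let $m\to\infty$. The errors vanish by \eqref{H}. We obtain the same identity for $\PP_x$ and $F$.

So $\PP_x$ solves the martingale problem on $C_c^\infty$. The paths are continuous and $\int_0^t|b(X(s))|ds<\infty$ a.s. By localization,
$$
M(t):=X(t)-x+\int_0^tb(X(s))ds
$$
is a continuous local martingale with quadratic covariation $2\int_0^ta(X(s))ds$. By L\'evy's theorem, $W:=2^{-1/2}\int\sigma^{-1}(X)dM$ is a Brownian motion, and \eqref{I} holds.

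Finally, the Markov property gives
$$
\E_x\Big(\int_0^t|b(X(s))|ds\Big)^k\leq k!\Big(\sup_y\E_y\int_0^t|b(X(s))|ds\Big)^k<\infty .
$$
Thus $\sup_{s\leq t}|X(s)|$ has all moments, and It\^o's formula gives (iii) for polynomials. \qed

\section{Proof of Theorem \ref{t3}}

Call a path \emph{regular up to zero} if (a) holds with $t_0=0$ and the function $A$ in (b) is continuous on $[0,\infty[$. Both notions of regularity define Borel subsets of $\Omega$. For $t>0$, $A(t)$ is the left derivative of $\int_0^ta(X(s))ds$, so it is determined by the path on $[0,t]$.

Let $\mathcal S(x,A_0)$ be the set of weak solutions starting at $x$ whose paths are a.s.\ regular up to zero, with $A(0)=A_0$.

\begin{lemma}
\label{ae}
$\PP_x\in\mathcal S(x,a(x))$ for all $x$ in a Borel set $\Gamma$ of full Lebesgue measure.
\end{lemma}

\begin{proof}
Fix $T>0$; constants may now depend on $T$. Let $h$ be the standard Gaussian density, and put $\PP^n:=\int\PP^n_xh(x)dx$ and $\PP:=\int\PP_xh(x)dx$. Let $\Q^n$ be the law of the symmetric diffusion with generator $\nabla\cdot a_n\nabla$ and initial density $h$. Since $(a_n,-\nabla a_n)\in\mathcal A$, Lemma \ref{tight} lets us assume that $\Q^n\to\Q$ weakly.

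\smallskip

$(\mathbf a)$ \emph{$\PP\ll\Q$ on $\mathcal G_T$.} Let $M$ be the martingale part of $X$ under $\PP^n$. Put
$$
N(t):=\frac12\int_0^t(a_n^{-1}\hat b_n)(X)\cdot dM,\qquad S:=\frac12\int_0^T(\hat b_n\cdot a_n^{-1}\hat b_n)(X(s))ds .
$$
Then $S$ is the quadratic variation of $N$ on $[0,T]$. By Girsanov's theorem, $d\Q^n/d\PP^n=e^{N(T)-S/2}$ on $\mathcal G_T$.

Since $\delta\leq4$, condition 2) shows that the self-adjoint operator $\nabla\cdot a_n\nabla+\frac14\hat b_n\cdot a_n^{-1}\hat b_n$ is bounded above by $c_\delta/4$. So the Feynman--Kac formula gives
$$
\E_{\PP^n}e^{N(T)-|X(T)|}=\E_{\Q^n}e^{S/2-|X(T)|}\leq e^{c_\delta T/4}\|h\|_2\|e^{-|\cdot|}\|_2\leq C .
$$
We have $N(T)_+\leq|X(T)|+e^{N(T)-|X(T)|}$, and $\E_{\PP^n}|X(T)|\leq C$ by \eqref{Rb}. As $N(T)$ has mean zero, it follows that $\E_{\PP^n}|N(T)|\leq C$.

Doob's inequality now gives $\PP^n[\sup_{t\leq T}|N|\geq k]\leq C/k$. Stopping $N$ when $|N|$ reaches $k$ gives $\PP^n[S>k^3,\ \sup_{t\leq T}|N|<k]\leq1/k$. Outside these two events $d\PP^n/d\Q^n\leq e^{k+k^3}$. Hence, for $\mathcal G_T$-measurable $0\leq\Psi\leq1$,
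$$
\E_{\PP^n}\Psi\leq C/k+e^{k+k^3}\E_{\Q^n}\Psi .
$$
This inequality passes to the limit for continuous $\Psi$. It then extends to Borel $\Psi$ by approximation in $L^1(\PP+\Q)$. Since $k$ is arbitrary, $(\mathbf a)$ follows.

\smallskip

$(\mathbf b)$ \emph{$\Q$-a.e.\ path is regular up to zero, with $A(0)=a(X(0))$.} The measure $\Q^n$ is dominated by a constant times the reversible $\sigma$-finite path measure with Lebesgue initial distribution. Under the latter, for $\varphi\in C_c^\infty$, the Lyons--Zheng decomposition \cite[Section 5.7]{FOT} reads
$$
\varphi(X(t))-\varphi(X(0))=\tfrac12M^\varphi(t)-\tfrac12\big(\bar M^\varphi(T)-\bar M^\varphi(T-t)\big).
$$
Here $M^\varphi$ and $\bar M^\varphi$ are martingales of the process and of its time reversal, each with second moment $2T\langle\nabla\varphi\cdot a_n\nabla\varphi\rangle$ at time $T$. Stationarity and Doob's inequality therefore give
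$$
\E_{\Q^n}\int_0^T|f(X(t))|dt\leq C\|f\|_1,\qquad\E_{\Q^n}\sup_{t\leq T}|\varphi(X(t))|^2\leq C\|\varphi\|^2_{W^{1,2}}.
$$
Both bounds pass to $\Q$; the first does so for $f\in C_c$, and hence for Borel $f$. Since $b\in L^2_\loc$, the first gives $\int_0^T|b(X(t))|^2dt<\infty$ $\Q$-a.s.

Let $\zeta\in C_c^\infty$, and choose $\varphi_k\in C_c^\infty$ with $\|\varphi_k-\zeta a_{ij}\|_{W^{1,2}}\leq2^{-k}$. By the second bound, $\varphi_k(X(\cdot))$ converges uniformly on $[0,T]$, $\Q$-a.s. Also $\varphi_k\to\zeta a_{ij}$ outside a Lebesgue null set. Almost every path avoids this set at $t=0$ and at a.e.\ $t$. Taking $\zeta=1$ on larger and larger balls proves $(\mathbf b)$.

\smallskip

By $(\mathbf a)$ and $(\mathbf b)$ with $T=1,2,\dots$, the property in $(\mathbf b)$ holds $\PP$-a.s. Since $h>0$, it holds $\PP_x$-a.s.\ for a.e.\ $x$.
\end{proof}

\begin{lemma}
\label{one}
Each set $\mathcal S(x,A_0)$ has at most one element.
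\end{lemma}

\begin{proof}
We may assume that $A_0$ is symmetric and $\nu I\leq A_0\leq\nu^{-1}I$. By \cite[Section 7.1]{SV}, there is $\varepsilon=\varepsilon(d,\nu)>0$ such that the driftless martingale problem is well posed for every Borel symmetric matrix $\tilde a$ with $|\tilde a-A_0|\leq\varepsilon$. Put $\tilde a:=a$ where $|a-A_0|\leq\varepsilon$, and $\tilde a:=A_0$ elsewhere. Define
$$
\ell(t):=\varepsilon^{-1}\esssup_{s<t}|a(X(s))-A_0|+\int_0^t\big(1+|b(X(s))|^2\big)ds .
$$
This function is strictly increasing as long as it is finite. Let $\tau$ be the solution of $\ell(\tau)=1$, with $\tau=\infty$ if there is none. Then $\tau$ is a $\mathcal G_t$-stopping time.

Let $\PP\in\mathcal S(x,A_0)$. Almost surely $\ell$ is continuous and $\ell(0+)=0$. Hence $0<\tau\leq1$, $\int_0^\tau|b(X)|^2ds\leq1$, and $a(X)=\tilde a(X)$ a.e.\ on $[0,\tau]$. Girsanov's theorem gives an equivalent measure $\PP'$ on $\mathcal G_\tau$ that solves the driftless martingale problem for $\tilde a$ up to time $\tau$. Moreover,
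$$
\frac{d\PP}{d\PP'}=\exp\Big(-\frac12\int_0^\tau(a^{-1}b)(X)\cdot dX-\frac14\int_0^\tau(b\cdot a^{-1}b)(X)ds\Big).
$$
Continue $\PP'$ after $\tau$ by the solution of the problem for $\tilde a$ \cite[Section 6.1]{SV}. Well-posedness shows that $\PP'$ is uniquely determined on $\mathcal G_\tau$. By the last formula, so is $\PP$.

Given $\mathcal G_\tau$, the conditional law of $X(\tau+\cdot)$ belongs a.s.\ to $\mathcal S(X(\tau),A(\tau))$. So we can repeat the argument, with the same $\varepsilon$. We obtain stopping times $\tau_1<\tau_2<\dots$ such that $\PP$ is uniquely determined on each $\mathcal G_{\tau_j}$. On a path that is regular up to zero, $A$ is locally uniformly continuous and $|b(X)|^2$ is locally integrable. Therefore $\tau_j\to\infty$ a.s., and $\PP$ is unique.
\end{proof}

We now prove the theorem. Fix any $x$. By Theorem \ref{t1}(ii) with $\mathsf f=\mathbf 1_{\R^d\setminus\Gamma}$, we have $\PP_x[X(t)\in\Gamma]=1$ for a.e.\ $t$. The Markov property at such times, which can be taken arbitrarily small, shows that $\PP_x$ is regular.

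Let $\tilde\PP$ be any regular solution starting at $x$. For $t_0>0$ and $k\geq1$, we can remove the drift by an equivalent change of measure, from time $t_0$ until $\int_{t_0}^t(1+|b(X)|^2)ds$ reaches $k$. By Krylov's estimate \cite[Chapter 2]{Kr1}, a driftless It\^o process with bounded, uniformly non-degenerate diffusion matrix spends no time in a given Lebesgue null set. Letting $t_0\downarrow0$ and $k\to\infty$, we see that the same is true of $X$ under $\tilde\PP$.

Thus, for a.e.\ $t$, we have $X(t)\in\Gamma$ and $A(t)=a(X(t))$ $\tilde\PP$-a.s. For such $t$, Lemmas \ref{ae} and \ref{one} show that the conditional law of $X(t+\cdot)$ given $\mathcal G_t$ is $\PP_{X(t)}$. So, for $f_i\in C_\infty$,
$$
\E_{\tilde\PP}\prod_if_i(X(t+t_i))=\E_{\tilde\PP}\,u(X(t)),\qquad u(y):=\E_y\prod_if_i(X(t_i)).
$$
The function $u$ is bounded and continuous by the Feller property. Letting $t\downarrow0$ gives $\tilde\PP=\PP_x$. In particular, all subsequential limits in Theorem \ref{t1} coincide. \qed

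\section{Proof of Theorem \ref{t4}}

We will construct a non-zero function $\rho\geq0$ and a vector field $F$, both integrable and vanishing outside $B$, such that $\Delta\rho=\dv F$ and $F/\rho$ has small Morrey norm.

Let $\mathcal M$ be the space of finite signed measures of total mass zero with compact support in $B$. We give it the Kantorovich norm
$$
\|f\|_{\mathcal M}:=\sup\Big\{\int g\,df:\ g\in C^\infty,\ |\nabla g|\leq1\Big\}.
$$
Clearly $\|\dv Z\|_{\mathcal M}\leq\|Z\|_1$ for $Z\in C_c^\infty(B,\R^d)$. In this section $\delta_x$ denotes the Dirac mass at $x$.

Fix $\chi\in C_c^\infty(B)$ with $\|\chi\|_2=1$, and let $\kappa>0$ be a small number to be chosen later. Put
$$
\iota:=4\|\nabla\chi\|_2^2,\qquad\lambda:=\Big(\frac{\iota}{\iota+\kappa^2}\Big)^{1/2}<1 .
$$

\begin{lemma}
\label{tube}
Let $x,y\in B$ and $L:=|x-y|>0$. For every sufficiently small $r\in\,]0,1[$ there are a function $\theta\geq0$ and a vector field $\Phi$, smooth and compactly supported in $B$ and in the $r$-neighbourhood of the segment $[x,y]$, such that
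$$
|\Phi|=\frac\kappa r\,\theta,\qquad\|\Phi\|_1\leq L,\qquad\|\delta_x-\delta_y+\Delta\theta-\dv\Phi\|_{\mathcal M}\leq\lambda L+2r .
$$
\end{lemma}

\begin{proof}
Let $e:=(y-x)/L$ and $\chi_r:=r^{-d/2}\chi(\cdot/r)$. Let $m$ be the convolution of $\chi_r^2$ with the length measure on $[x,y]$. Then
$$
\langle m\rangle=L,\qquad\dv(me)=\chi_r^2*(\delta_x-\delta_y),\qquad r^2\int_{m>0}\frac{|\nabla m|^2}m\leq\iota L .
$$
The last bound follows from the Cauchy--Schwarz inequality in the convolution. The second identity gives $\|\delta_x-\delta_y-\dv(me)\|_{\mathcal M}\leq2r$.

Put $\omega:=\kappa/(\iota+\kappa^2)$ and
$$
\theta:=\omega rm,\qquad\Phi:=\kappa\omega me,\qquad Z:=(1-\kappa\omega)me+\omega r\nabla m .
$$
The first two assertions are clear, and $\dv(me)+\Delta\theta-\dv\Phi=\dv Z$. We have $Z=0$ where $m=0$, and $\langle e\cdot\nabla m\rangle=0$. Therefore
$$
\|Z\|_1^2\leq L\int_{m>0}\frac{|Z|^2}m\leq L^2\big((1-\kappa\omega)^2+\omega^2\iota\big)=\lambda^2L^2 .
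$$
This proves the third assertion.
\end{proof}

The factor $\lambda$ does not depend on $r$. We may therefore give each tube its own scale, and this will keep the Morrey norms of the tubes from adding up.

\begin{proof}[Proof of Theorem \ref{t4}{\rm(i)}]
$(\mathbf a)$ \emph{Iteration.} Fix a probability density $\rho_0\in C_c^\infty(B)$ and a number $\lambda_1\in\,]\lambda,1[$. Put $F_0:=0$ and $C_1:=\|\Delta\rho_0\|_{\mathcal M}>0$. We construct $\rho_k$ and $F_k$, smooth and compactly supported in $B$, such that
$$
f_k:=\Delta\rho_k-\dv F_k\quad\text{satisfies}\quad\|f_k\|_{\mathcal M}\leq C_1\lambda_1^k .
$$

Suppose that $\rho_k,F_k$ are given, and let $0<\epsilon\leq C_1\lambda_1^k$. Partition $B$ into small cells and move the $f_k$-mass of each cell to one of its points. This gives a finitely supported $f'\in\mathcal M$ with $\|f_k-f'\|_{\mathcal M}\leq\epsilon$. By Kantorovich duality, $f'$ can be written as a finite sum
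$$
f'=\sum_ic_i(\delta_{x_i}-\delta_{y_i}),\qquad c_i>0,\quad x_i\neq y_i,\quad x_i,y_i\in B,
$$
with $\sum_ic_i|x_i-y_i|=\|f'\|_{\mathcal M}\leq C_1\lambda_1^k+\epsilon$.

Apply Lemma \ref{tube} to each pair $x_i,y_i$. Take the radii $r_i$ to be negative integer powers of $2$, different from each other and from all the radii used at earlier steps. Set
$$
\rho_{k+1}:=\rho_k+\sum_ic_i\theta_i,\qquad F_{k+1}:=F_k+\sum_ic_i\Phi_i .
$$
Then
$$
\|f_{k+1}\|_{\mathcal M}\leq\epsilon+\lambda(C_1\lambda_1^k+\epsilon)+2\sum_ic_ir_i\leq C_1\lambda_1^{k+1},
$$
provided that first $\epsilon$ and then the $r_i$ are chosen small enough. Moreover,
$$
\kappa\sum_ic_i\|\theta_i\|_1\leq\sum_ic_i\|\Phi_i\|_1\leq2C_1\lambda_1^k .
$$
Hence $\rho_k\uparrow\rho\geq\rho_0$ and $F_k\to F$, in $L^1$ and a.e. Since $f_k\to0$, we have $\Delta\rho=\dv F$ in the sense of distributions on $\R^d$.

\smallskip

$(\mathbf b)$ \emph{The drift.} List the tubes used at all steps as $T_1,T_2,\dots$, with radii $r_j$. By construction,
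$$
|F|\leq V\rho\quad\text{a.e.},\qquad V:=\kappa\sup_jr_j^{-1}\mathbf 1_{T_j}.
$$
Choose finite Borel versions of $\rho$ and $F$ that vanish outside $B$. Put $b:=-F/\rho$ where $\rho>0$, and $b:=0$ elsewhere. Then $|b|\leq V$ and $b\rho=-F$ a.e.

For any ball $B_R$ of radius $R$ we have $|T_j\cap B_R|\leq C_d\min(R^d,Rr_j^{d-1})$. Therefore
$$
R^{q-d}\int_{B_R}V^q\leq C_d\,\kappa^q\sum_j\min\Big(\Big(\frac R{r_j}\Big)^q,\Big(\frac{r_j}R\Big)^{d-1-q}\Big)\leq C_{d,q}\,\kappa^q,
$$
because the $r_j$ are distinct powers of $2$ and $0<q<d-1$. So $\|b\|_{M_q}\leq\varepsilon$ if $\kappa$ is small.

\smallskip

$(\mathbf c)$ \emph{The process.} Normalize $\rho$ to have integral one. Then
$$
\Delta\rho+\dv(b\rho)=0,\qquad\langle|b|\rho\rangle<\infty .
$$
We apply the superposition principle \cite[Theorem 2.5]{T}. It states that a weakly continuous probability solution of a Fokker--Planck equation on $[0,1]$, with coefficients integrable against that solution, is the family of marginals of a solution of the corresponding martingale problem.

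This gives a weak solution on $[0,1]$ whose marginals all equal $\rho\,dx$. Disintegrate it with respect to $X(0)$ and concatenate the resulting kernels. We obtain a solution on $[0,\infty[$ whose law is invariant under integer time shifts. Averaging its shifts by $t\in[0,1]$ gives a stationary solution. Its paths are continuous and its marginals are carried by $B$, so it never leaves $\bar B$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t4}{\rm(ii)}]
We may assume $\delta\leq4$. Since $d\geq4$, we can fix $q\in\,]2,d-1[$. Take $b$ from part (i), with $\varepsilon$ so small that \eqref{FP} gives $b\in\mathbf F_\delta$ with $c_\delta=0$. The first solution is $\PP_x$ from Theorem \ref{t1}.

For a.e.\ $y$, the integrals $\int_0^T|b(X(t))|^2dt$ are a.s.\ finite both under $\PP_y$ and under the law of $y+\sqrt2W$. The first fact is Lemma \ref{ae}, and the second holds because $b\in L^2$. For such $y$ the two laws are equivalent on each $\mathcal G_T$ \cite[Theorem 7.7]{LS}. By Theorem \ref{t1}(ii) and the Markov property, it follows that for all $x$ and all $t>0$ the $\PP_x$-law of $X(t)$ is equivalent to Lebesgue measure.

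Disintegrate the stationary solution from part (i) as $\int\tilde\PP_y\,\rho(y)dy$. There are a Borel set $E$ of positive measure and a number $k$ such that, for every $y\in E$, the measure $\tilde\PP_y$ is a weak solution starting at $y$, stays in $\bar B$, and satisfies $\E_{\tilde\PP_y}\int_0^\infty e^{-t}|b(X(t))|dt\leq k$.

The second solution follows $\PP_x$ up to time $1$. It then follows $\tilde\PP_{X(1)}$ if $X(1)\in E$, and $\PP_{X(1)}$ otherwise. This is a weak solution with $\E\int_0^t|b(X(s))|ds<\infty$. It gives probability zero to the event
$$
\{X(1)\in E,\ |X(2)|>1\},
$$
which has positive $\PP_x$-probability by the preceding equivalence and the Markov property.
\end{proof}

\appendix

\section{}
\label{app}

Here we verify Remark \ref{sharp}. Let $X$ be a weak solution of \eqref{I} for the coefficients \eqref{hardy}, so that $b(x)=(d-D)|x|^{-2}x$ for $x\neq0$.

The first coordinate of $X$ has quadratic variation $2t$. By the occupation times formula, $X$ spends no time at the origin. The definition of a weak solution then gives $\int_0^t|X(s)|^{-1}ds<\infty$ a.s.

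Apply It\^o's formula to $(\epsilon^2+|y|^2)^{1/2}$, whose Laplacian lies between $0$ and $d/|y|$, and let $\epsilon\downarrow0$. By dominated convergence,
$$
|X(t)|=|x|+(D-1)\int_0^t\frac{ds}{|X(s)|}+\sqrt2\,\beta(t),
$$
where $\beta$ is a one-dimensional Brownian motion.

If $\delta\geq\delta_*$, then $D\leq1$. So $\sqrt2\beta(t)\geq-|x|$ a.s., which is impossible for any $t>0$.

If $4<\delta<\delta_*$, then $|X(t/2)|$ is a Bessel process of dimension $D\in\,]1,2[$. Hence $X(1)\neq0$ a.s., and $X$ hits the origin during $[1,2]$ with positive probability. Before this hitting time,
$$
d\log|X|=(D-2)|X|^{-2}dt+\sqrt2\,|X|^{-1}d\beta .
$$
On the event $\int_1^2|X|^{-2}dt<\infty$, both terms have bounded integrals, so $X$ cannot reach the origin. Thus (a) fails with positive probability, and the solution is not regular.

\end{document}
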